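\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{booktabs}
\usepackage{array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pa}{\mathsf P}
\newcommand{\Za}{\mathsf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\perm}{\operatorname{perm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\coefle}{\preceq_{\mathrm{coeff}}}
\newcommand{\lift}{\theta^{\uparrow\alpha}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Permanents and matchings in bipartite graph covers]
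{Failure of Coefficientwise Extremality\\
for Permanents and Matchings\\
in Bipartite Graph Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
An \(M\)-lift of a square matrix \(\theta\) replaces each entry by that
entry times an \(M\times M\) permutation matrix. In his work on the Bethe
permanent, Vontobel conjectured that every coefficient of the permanent of
a lift is at most the corresponding coefficient of \(\perm(\theta)^M\).
Watanabe conjectured the analogous statement for the matching polynomial
of a bipartite graph.

We disprove both conjectures. For matchings, a cyclic \(3\)-lift of a
graph on twenty vertices has a coefficient \(1752\) where the trivial lift
has \(1728\); the count can be checked by hand. For permanents, a
coefficient of a cyclic \(3\)-lift can exceed the conjectured bound by a
factor exponential in the order of the matrix.

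The twenty-vertex example has three sheets, two twisted edges, and
treewidth three, and none of these numbers can be lowered while the lift
remains cyclic of degree at most three. We also prove Vontobel's
conjecture, for every \(M\), on matrices whose support has treewidth at
most two. The proofs adapt the kernel elimination and copy amplification
recently introduced by Watanabe for independent sets.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The question}
Let \(\theta=(\theta_{ij})\) be an \(n\times n\) matrix of indeterminates
and let \(M\ge1\). Choose a permutation \(\alpha_{ij}\in S_M\) for each
position, and replace \(\theta_{ij}\) by \(\theta_{ij}\) times the
permutation matrix of \(\alpha_{ij}\). The resulting matrix \(\lift\), of
order \(Mn\), is an \emph{\(M\)-lift} of \(\theta\). When all the
permutations are the identity, its permanent is \(\perm(\theta)^M\).
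The second part of Vontobel's Conjecture~52 \cite{Vontobel} states that no
other choice increases any coefficient:
\begin{equation}\label{eq:V}
 \perm(\lift)\ \coefle\ \perm(\theta)^M
 \qquad\text{for all \(n\), \(M\), and \(\alpha\).}
\end{equation}
Here \(f\coefle g\) means that \(g-f\) has nonnegative coefficients.

The question has a natural form for graphs. Let \(G=(L,R,E)\) be a finite
simple bipartite graph, and give each edge \(e\) a permutation
\(\alpha_e\in S_M\), its \emph{transport}. The lift, or cover,
\(\widetilde G\) has vertex set \(V(G)\times[M]\). For \(e=uv\) with
\(u\in L\), it joins \((u,i)\) to \((v,\alpha_e(i))\). An edge is
\emph{twisted} if its transport is not the identity. Put
\[
 m_G=\sum_{F\subseteq E\text{ a matching}}\ \prod_{e\in F}\theta_e,
\]
and define \(m_{\widetilde G}\) in the same way, with every lift of \(e\)
carrying the variable \(\theta_e\). For a \emph{profile}
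\(\gamma\in\ZZ_{\ge0}^E\), the \emph{ordinary count} and the
\emph{lifted count} are
\begin{equation}\label{eq:counts}
 \Pa_G(\gamma)=[\theta^\gamma]\,m_G^M,\qquad
 \Za_{\widetilde G}(\gamma)=[\theta^\gamma]\,m_{\widetilde G}.
\end{equation}
In 2011 Watanabe \cite[Remark in Section~2]{Watanabe2011} proposed, next
to his conjecture on independent sets, its analogue for matchings:
\begin{equation}\label{eq:W}
 m_{\widetilde G}\ \coefle\ m_G^M
 \qquad\text{for every lift of every bipartite graph \(G\).}
\end{equation}
Call \(\gamma\) \emph{perfect} if \(\sum_{e\ni v}\gamma_e=M\) at every
vertex \(v\). Matchings of a lift with a perfect profile are perfect
matchings, so \eqref{eq:V} is the part of \eqref{eq:W} concerning perfect
profiles on \(K_{n,n}\).

A single even cycle shows why one expects these inequalities. If the
profile alternates between \(k\) and \(M-k\), the ordinary count is
\(\binom Mk\). The lifted count retains only those \(k\)-sets that are
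fixed by the composite transport around the cycle.

The motivation comes from the Bethe permanent, which Vontobel expressed as
\(\limsup_M\langle\perm(\lift)\rangle^{1/M}\), the average being over all
\(M\)-lifts. Inequality \eqref{eq:V} would explain, one monomial and one
lift at a time, Gurvits's theorem \cite{Gurvits} that the Bethe permanent
never exceeds the permanent. It holds for \(M=2\) \cite{Csikvari}, and it
holds for every \(M\) after averaging over \(\alpha\) \cite{HKV}. We show
that it is false for individual lifts with three sheets.

\subsection{Main results}\label{sec:intro-main}
A \(3\)-lift is \emph{cyclic} if its sheets are labeled by \(\ZZ_3\) and
every transport is a translation \(i\mapsto i+s_e\). In matrix terms, all
the permutation blocks are circulant.

\begin{mainthm}[Exponential failure for permanents]\label{thm:A}
Let \(N\ge1\) and \(n=10N\). There are a cyclic \(3\)-lift \(\lift\) of
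the \(n\times n\) matrix of indeterminates and a zero--one matrix
\(\gamma\), with all line sums three, such that
\[
 [\theta^\gamma]\perm(\lift)\ \ge\
 \binom{4N+2}{2}^{-1}\Bigl(\frac{73}{72}\Bigr)^{N}\,
 [\theta^\gamma]\perm(\theta)^3\ >\ 0.
\]
Consequently \eqref{eq:V} fails for \(M=3\) and every order
\(n\ge12000\).
\end{mainthm}

For three sheets the ratio of the two coefficients is at most \(6^n\)
(Lemma~\ref{lem:counting}), so exponential growth is the largest possible
order of failure. The source of the failure is a small explicit graph. Our
second theorem describes it and locates the treewidth at which such
examples begin. We write \(\one\) for an all-ones vector.

\begin{mainthm}[The threshold for cyclic triple lifts]\label{thm:B}
\leavevmode
\begin{enumerate}
\item There is a bipartite graph \(H\) with \(20\) vertices, maximum
degree three, and treewidth three, together with a cyclic \(3\)-lift having
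two twisted edges, for which
\[
 \Za_{\widetilde H}(\one)=1752>1728=\Pa_H(\one).
\]
In particular \eqref{eq:W} is false.
\item If \(G\) is bipartite and has treewidth at most two, then every
cyclic \(3\)-lift satisfies \(m_{\widetilde G}\coefle m_G^3\).
\end{enumerate}
\end{mainthm}

The third theorem gives conditions under which the comparison is valid
with any number of sheets. The \emph{active graph} of a profile is formed
by the edges with \(\gamma_e>0\).

\begin{mainthm}[Extremality for every degree]\label{thm:C}
Let \(\widetilde G\) be an \(M\)-lift of a bipartite graph \(G\), and let
\(\gamma\) be a profile. Then
\(\Za_{\widetilde G}(\gamma)\le\Pa_G(\gamma)\) in each of the following
cases:
\begin{enumerate}
\item \(\gamma\) is perfect and its active graph has treewidth at most two;
\item at most one edge is twisted;
\item the transports generate a \(2\)-group.
\end{enumerate}
\end{mainthm}

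Parts (ii) and (iii) are short consequences of Csikv\'ari's two-sheet
argument. We include them because they show that a counterexample needs
at least two twisted edges and at least three sheets, as in
Theorem~\ref{thm:B}(i).

\subsection{Consequences for lifted matrices}\label{sec:intro-cons}
For three sheets, the results decide exactly which groups of permutation
blocks are safe.

\begin{corollary}[Groups of degree three]\label{cor:groups}
Let \(\Gamma\le S_3\). Inequality \eqref{eq:V} holds for all \(n\) and all
\(3\)-lifts with transports in \(\Gamma\) if and only if \(|\Gamma|\le2\).
\end{corollary}
\begin{proof}
A subgroup of order at most two is covered by Theorem~\ref{thm:C}(iii).
Every other subgroup contains the translations of \(\ZZ_3\), and
Theorem~\ref{thm:A} applies.
\end{proof}

Vontobel also conjectured the weaker, numerical inequality
\begin{equation}\label{eq:numerical}
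 \perm(\lift)\le\perm(\theta)^M
 \qquad\text{for every nonnegative real matrix \(\theta\)}
\end{equation}
\cite[Conjecture~51]{Vontobel}. Our counterexamples do not refute
\eqref{eq:numerical}, and we do not decide it in general. We obtain it on
series-parallel supports.

\begin{corollary}[Series-parallel supports]\label{cor:numerical}
Let \(\theta\) be a nonnegative square matrix whose bipartite support graph
has treewidth at most two. Then \eqref{eq:numerical} holds for every
\(M\) and every \(M\)-lift.
\end{corollary}
\begin{proof}
Expand both sides in monomials. A monomial that is nonzero at \(\theta\)
has its active graph inside the support. Apply Theorem~\ref{thm:C}(i).
\end{proof}

\subsection{Relation to earlier work}\label{sec:intro-context}
\paragraph{Averages versus individual lifts.}
Huang, Kashyap, and Vontobel \cite{HKV} proved the first parts of
Vontobel's Conjectures~51 and~52, in which \(\perm(\lift)\) is replaced by
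its average over \(\alpha\). Their proof uses Schrijver's permanent
inequality \cite{Schrijver}. Smarandache and Haenggi \cite{SH} announced a
proof of \eqref{eq:V} itself, and \cite[Section~II]{HKV} records that this
proof is incomplete. By Theorem~\ref{thm:A} it cannot be completed. More
generally, there is no injection from perfect matchings of a lift to
\(M\)-tuples of perfect matchings of the base that always preserves the
multiset of projected edges.

\paragraph{Two sheets.}
Csikv\'ari \cite[Lemma~4.2]{Csikvari} compared matchings in \(2\)-lifts of
a bipartite graph by counting the preimages of each projected
configuration. That argument proves \eqref{eq:W} for \(M=2\), and we recall
it as Lemma~\ref{lem:two}. Csikv\'ari and Imolay \cite{CI} transferred it
to Eulerian orientations and conjectured the numerical inequality in that
model for all covers.

\paragraph{Independent sets.}
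Ruozzi \cite{Ruozzi} proved the numerical cover inequality for
log-supermodular models, which include independent sets in bipartite
graphs. Watanabe \cite{Watanabe2026} recently proved the coefficientwise
inequality for independent sets on bipartite graphs of treewidth at most
two, on chordal bipartite graphs, and on certain compositions of these.
That paper does not treat matchings, but it supplies our method.
Its first idea is to summarize a two-terminal piece by a kernel on subsets
of sheets, and to eliminate vertices while bounding the lifted kernel from
above and keeping the ordinary kernel exact
\cite[Proposition~3.6]{Watanabe2026}. Its second idea is that comparing
total counts on glued copies of a piece forces a comparison of the
individual kernel entries \cite[Lemma~6.2]{Watanabe2026}. Our results
neither prove nor disprove the conjecture for independent sets.

\subsection{Methods and organization}\label{sec:intro-methods}
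We use the second idea in the opposite direction: to refute a comparison
of totals, we look for a piece with an oversized kernel and glue copies of
it. For matchings a boundary edge can be shared by only two pieces, so
gluing measures the sum of squares of the kernel entries. The piece we use
is the subdivision of \(K_4\). Twisting one of its edges leaves the
symmetric part of a certain kernel unchanged and creates a nonzero
antisymmetric part. The sum of squares therefore increases.

The resulting profile is not perfect. To reach permanents we take many
copies and join their unsaturated vertices at random. Averaging over
random pairings in this way goes back to Schrijver and Valiant \cite{SV}.
The completion costs a polynomial factor, whereas the gain is exponential.

The positive results follow the elimination scheme of
\cite{Watanabe2026}, with different classes of kernels. An edge now
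consumes sheets at its endpoints, so parallel kernels no longer combine by
pointwise multiplication. The three arguments are summarized below.
\begin{center}
\small
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{.25\textwidth}
>{\raggedright\arraybackslash}p{.31\textwidth}
>{\raggedright\arraybackslash}p{.33\textwidth}@{}}
\toprule
Setting & Ordinary kernel & Lifted kernel\\
\midrule
Subdivided \(K_4\) & Symmetric circulant
 & The same, plus an antisymmetric part\\
Treewidth two, perfect profile & Multiple of a permutation matrix
 & Row and column sums no larger\\
Treewidth two, cyclic triple lift & Symmetric circulant
 & Dominated within a finitely generated cone\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:prelim} translates coefficients into colorings.
Section~\ref{sec:piece} constructs the twenty-vertex example, and
Section~\ref{sec:amplify} proves Theorem~\ref{thm:A}. These three sections
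suffice for the two disproofs. Section~\ref{sec:width} contains the
eliminations on treewidth two, Section~\ref{sec:two} finishes
Theorem~\ref{thm:C}, and Section~\ref{sec:questions} lists what remains
open.

\section{Profiles and twisted colorings}\label{sec:prelim}

The definitions of a lift and of the counts \eqref{eq:counts} make sense
for bipartite multigraphs, which we use as auxiliary objects. The
treewidth of a multigraph is that of its underlying simple graph. We need
three standard facts. Treewidth does not increase under taking minors; a
nonempty simple graph of treewidth at most two has a vertex of degree at
most two; and \(K_4\) has treewidth three.

A profile is \emph{feasible} if \(\sum_{e\ni v}\gamma_e\le M\) for every
vertex \(v\).

\begin{lemma}[Counting]\label{lem:counting}
The number \(\Za_{\widetilde G}(\gamma)\) counts families of sets
\(A_e\subseteq[M]\), with \(|A_e|=\gamma_e\), such that the sets \(A_e\)
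are pairwise disjoint at each vertex of \(L\) and the sets
\(\alpha_eA_e\) are pairwise disjoint at each vertex of \(R\). Taking all
transports to be the identity gives \(\Pa_G(\gamma)\). Moreover:
\begin{enumerate}
\item replacing an edge \(e\) by \(\gamma_e\) parallel edges, each with
profile value one and transport \(\alpha_e\), multiplies both counts by
\(\gamma_e!\);
\item both counts are zero if \(\gamma\) is infeasible, and
\(\Pa_G(\gamma)\ge1\) otherwise;
\item \(\Za_{\widetilde G}(\gamma)\le(M!)^{|L|}\).
\end{enumerate}
\end{lemma}
\begin{proof}
Given a set of lifted edges, let \(A_e\) consist of the sheets in which
the chosen lifts of \(e\) have their left endpoints. The disjointness
conditions say that no lifted vertex is used twice. With identity
transports the lift is a union of \(M\) copies of \(G\), whose matching
polynomial is \(m_G^M\).

For (i), choosing a singleton on each parallel edge amounts to choosing
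\(A_e\) together with an ordering of it. Disjointness forces feasibility.
Conversely, after the replacement in (i), a feasible profile gives a
bipartite multigraph of maximum degree at most \(M\). It has a proper
\(M\)-edge-coloring by K\H{o}nig's theorem, which proves (ii). Finally, a
vertex of \(L\) admits at most \(M!\) families of disjoint sets of
prescribed sizes, and these families determine the matching.
\end{proof}

Suppose now that \(G\) has maximum degree at most three, that the lift is
cyclic with \(\alpha_e(i)=i+s_e\), and that \(\gamma=\one\). A
\emph{coloring} gives each half-edge a color in \(\ZZ_3\), subject to two
rules. The colors at any vertex are distinct, and the color at the right
end of \(e\) equals the color at its left end plus \(s_e\). By
Lemma~\ref{lem:counting} there are \(\Za_{\widetilde G}(\one)\) colorings.
The \emph{ordinary colorings}, for which every \(s_e\) is zero, are the
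proper \(3\)-edge-colorings of \(G\), and there are \(\Pa_G(\one)\) of
them.

At a vertex \(v\) of degree two, one color is unused. We call it the
\emph{free color} \(\varphi(v)\). Since \(0+1+2=0\) in \(\ZZ_3\), it is
the negative of the sum of the two colors present at \(v\).

\section{A kernel with an antisymmetric part}\label{sec:piece}

\subsection{The piece}
Let \(S\) be the subdivision of the complete graph on \(\{x,y,a,b\}\).
These four vertices form the left side. The right side has a vertex
\([uv]\) for each pair, adjacent to \(u\) and \(v\). The \emph{terminals}
of \(S\) are
\[
 g=[xa],\qquad h=[ya].
\]
Give the edge from \(y\) to \([xy]\) the shift \(s\in\ZZ_3\), and give all
other edges shift zero.

For distinct left vertices \(u,v\), write \(u_v\) for the color at \(u\) on
the edge leading to \([uv]\). A coloring of \(S\) consists of a choice of
three distinct colors at each left vertex, such that
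\begin{equation}\label{eq:constraints}
 x_a\ne a_x,\quad y_a\ne a_y,\quad x_b\ne b_x,\quad y_b\ne b_y,\quad
 a_b\ne b_a,
\end{equation}
and
\begin{equation}\label{eq:twist}
 x_y\ne y_x+s.
\end{equation}
The free colors of the terminals are \(\varphi(g)=-x_a-a_x\) and
\(\varphi(h)=-y_a-a_y\). Let \(K_s(i,j)\) be the number of colorings with
\(\varphi(g)=i\) and \(\varphi(h)=j\).

Adding a constant \(c\) to all colors permutes the colorings and adds
\(-2c=c\) to each free color. Hence \(K_s(i,j)=k_s(i-j)\), where
\(k_s(d)\) is the number of colorings with \(x_y=0\) and
\(\varphi(g)-\varphi(h)=d\). We list a function on \(\ZZ_3\) by its values
at \(0,1,2\).

\begin{lemma}[Kernel of the piece]\label{lem:kernel}
We have \(k_0=(8,16,16)\) and \(k_1=(8,14,18)\).
\end{lemma}
\begin{proof}
First fix \((x_a,y_a)=(i,j)\), and list the choices of
\((a_x,a_y,a_b)\) with \(a_x\ne i\) and \(a_y\ne j\). Each choice has
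\[
 d:=\varphi(g)-\varphi(h)=(j-i)+(a_y-a_x).
\]
If \(i=j\), there are two choices,
\begin{equation}\label{eq:equal}
 (i+1,\,i-1,\,i)\ \text{ with }d=1,\qquad
 (i-1,\,i+1,\,i)\ \text{ with }d=2.
\end{equation}
If \(i\ne j\), let \(k\) be the third color. There are three choices,
\begin{equation}\label{eq:unequal}
 (j,i,k)\ \text{ with }d=0,\qquad
 (j,k,i)\ \text{ and }\ (k,i,j)\ \text{ with }d=i-j.
\end{equation}
The same lists give the choices of \((b_x,b_y,b_a)\) in terms of
\((x_b,y_b)\). In particular, if \(x_b\ne y_b\), then \(b_a\) takes each
value once, so every choice at \(a\) is compatible with exactly two
choices at \(b\). If \(x_b=y_b\), there are two choices at \(b\), and both
have \(b_a=x_b\).

Now set \(x_y=0\) and ignore \eqref{eq:twist}. For each value of \(y_x\)
there are four ways to color \(x\) and \(y\). The table records the
numbers of extensions satisfying \eqref{eq:constraints}, sorted by
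\(d=0,1,2\).
\[
\begin{array}{c|cc|c}
 y_x&(x_a,y_a)&(x_b,y_b)&\text{extensions}\\ \hline
 0&(1,1)&(2,2)&(0,2,2)\\
 0&(2,2)&(1,1)&(0,2,2)\\
 0&(1,2)&(2,1)&(2,0,4)\\
 0&(2,1)&(1,2)&(2,4,0)\\ \hline
 1&(1,2)&(2,0)&(2,0,4)\\
 1&(2,0)&(1,2)&(2,0,4)\\
 1&(2,2)&(1,0)&(0,2,2)\\
 1&(1,0)&(2,2)&(0,4,0)
\end{array}
\]
In the first two rows \(a_b\ne b_a\) holds automatically. In the next
five rows \(x_b\ne y_b\). Thus each of the first seven rows is twice the
distribution of \(d\) in \eqref{eq:equal} or \eqref{eq:unequal}. In the
last row \(b_a=2\). This excludes the first choice in \eqref{eq:unequal},
and each of the other two has \(d=1\) and extends in two ways.

The totals are \((4,8,8)\) for \(y_x=0\) and \((4,6,10)\) for \(y_x=1\).
Negating all colors shows that the total for \(y_x=2\) is \((4,10,6)\).
Condition \eqref{eq:twist} excludes \(y_x=-s\). Therefore
\[
 k_0=(4,6,10)+(4,10,6),\qquad k_1=(4,8,8)+(4,6,10).\qedhere
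\]
\end{proof}

In matrix form,
\begin{equation}\label{eq:skew}
 K_0=\begin{pmatrix}8&16&16\\16&8&16\\16&16&8\end{pmatrix},\qquad
 K_1=K_0+\begin{pmatrix}0&2&-2\\-2&0&2\\2&-2&0\end{pmatrix}.
\end{equation}
The twist does not change the total number of colorings of \(S\), which
is \(120\). It adds an antisymmetric matrix to a symmetric one.

\subsection{Gluing two copies}
Let \(S'\) be a second copy of \(S\), with primed vertex names and with
its two sides interchanged. Define
\[
 H=S\cup S'\cup\{gg',hh'\}.
\]
Since \(g,h\in R\) and \(g',h'\in L\), the graph \(H\) is bipartite. It
has ten vertices on each side, \(26\) edges, and maximum degree three.
Define \(\widetilde H\) by giving shift \(+1\) to the edge from \(y\) to
\([xy]\), shift \(-1\) to the edge from \([x'y']\) to \(y'\), and shift
zero to all other edges. In both copies, the color at the subdividing end
of the twisted edge then exceeds the color at its other end by one. So
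both copies have kernel \(K_1\).

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Colorings of \(S\) and \(S'\) extend to \(H\) exactly when
\(\varphi(g)=\varphi(g')\) and \(\varphi(h)=\varphi(h')\), and the
extension is then unique. By Lemma~\ref{lem:kernel},
\begin{align*}
 \Pa_H(\one)&=\sum_{i,j}K_0(i,j)^2=3(8^2+16^2+16^2)=1728,\\
 \Za_{\widetilde H}(\one)&=\sum_{i,j}K_1(i,j)^2=3(8^2+14^2+18^2)=1752.
\end{align*}

As \(H\) has a \(K_4\) minor, its treewidth is at least three. For the
upper bound take the path of bags
\begin{gather*}
 \{x,y,b,g\},\ \{y,b,g,h\},\ \{a,b,g,h\},\ \{g,h,g',h'\},\\
 \{a',b',g',h'\},\ \{y',b',g',h'\},\ \{x',y',b',g'\}.
\end{gather*}
Each of the eight remaining vertices has both its neighbors in one of
these bags. Attach to that bag a leaf bag consisting of the vertex and
its two neighbors.
\end{proof}

\section{Amplification to perfect profiles}\label{sec:amplify}

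The eight vertices of degree two in \(H\) will be called \emph{ports}.
Four are right vertices, in \(S\), and four are left vertices, in \(S'\).
No two ports are adjacent. We shall join the ports of many copies of
\(H\) in pairs. An ordinary coloring has the same free colors on the two
sides, counted with multiplicity, and this helps it to survive such a
completion. The next lemma is used to show that the advantage is at most
polynomial.

For an ordinary coloring \(c\) of \(H\) and \(t\in\ZZ_3\), let
\(\nu_t(c)\) be the number of right ports with free color \(t\). Put
\[
 F(z_0,z_1,z_2)=\sum_c z_0^{\nu_0(c)}z_1^{\nu_1(c)}z_2^{\nu_2(c)}.
\]

\begin{lemma}[Free colors at the ports]\label{lem:ports}
In an ordinary coloring \(c\), exactly \(\nu_t(c)\) left ports have free
color \(t\). If \(z_0,z_1,z_2\ge0\) and \(z_0+z_1+z_2=1\), then
\(F(z_0,z_1,z_2)\le1728/3^4\).
\end{lemma}
\begin{proof}
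Within \(S\), the edges of color \(t\) form a matching that covers the
four left vertices. So \(t\) is free, within \(S\), at exactly two of the
six right vertices. If \(gg'\) and \(hh'\) have colors \(i\) and \(j\),
it follows that the right ports contribute the monomial
\((z_0z_1z_2)^2/(z_iz_j)\). The same reasoning in \(S'\) gives the same
monomial for the left ports.

Let \(e_1,e_2,e_3\) be the elementary symmetric polynomials in
\(z_0,z_1,z_2\). By \eqref{eq:skew},
\[
 F=\sum_{i,j}K_0(i,j)^2\,\frac{e_3^2}{z_iz_j}
  =64\,(e_2^2-2e_1e_3)+256\cdot2e_1e_3
  =64e_2^2+384e_1e_3.
\]
For nonnegative variables with \(e_1=1\), we have \(e_2\le1/3\) and
\(e_3\le1/27\). Thus \(F\le64/9+384/27=1728/81\).
\end{proof}

Take \(N\) disjoint copies of \(H\). For a bijection \(\pi\) from their
\(4N\) left ports to their \(4N\) right ports, let \(G_\pi\) be obtained
by joining each left port to its image. This is a simple cubic bipartite
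graph with \(10N\) vertices on each side. For
\(\mathbf t\in\ZZ_3^{4N}\), let \(\widetilde G_{\pi,\mathbf t}\) be the
cyclic lift that agrees with \(\widetilde H\) on each copy and has the
shifts \(\mathbf t\) on the new edges.

\begin{proposition}[Random completion]\label{prop:completion}
For uniformly random \(\pi\),
\begin{equation}\label{eq:meanP}
 \mathbb E_\pi\,\Pa_{G_\pi}(\one)\le\binom{4N+2}{2}\frac{1728^N}{3^{4N}}.
\end{equation}
For every fixed \(\pi\) and uniformly random \(\mathbf t\),
\begin{equation}\label{eq:meanZ}
 \mathbb E_{\mathbf t}\,\Za_{\widetilde G_{\pi,\mathbf t}}(\one)
 =\frac{1752^N}{3^{4N}}.
\end{equation}
\end{proposition}
\begin{proof}
Consider one of the \(1752^N\) colorings of the \(N\) twisted copies. It
extends across a new edge exactly when the shift on that edge is the free
color of the right port minus the free color of the left port. The
extension is then unique. For each coloring precisely one vector
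\(\mathbf t\) meets all these conditions, which gives \eqref{eq:meanZ}.

Next consider an ordinary coloring of the \(N\) copies in which
\(\nu_t\) right ports have free color \(t\). There are \([z^\nu]F^N\) such
colorings. By Lemma~\ref{lem:ports}, the left ports have the same counts.
The coloring extends to \(G_\pi\) exactly when \(\pi\) preserves free
colors, and \(\nu_0!\,\nu_1!\,\nu_2!\) bijections do so. Hence
\[
 \mathbb E_\pi\,\Pa_{G_\pi}(\one)
 =\sum_{\nu_0+\nu_1+\nu_2=4N}
 \frac{\nu_0!\,\nu_1!\,\nu_2!}{(4N)!}\,[z^\nu]F^N.
\]
Let \(\mu\) be the uniform probability measure on the triangle
\(z_t\ge0\), \(z_0+z_1+z_2=1\). Dirichlet's integral gives
\(\int z^\nu\,d\mu=2\,\nu_0!\,\nu_1!\,\nu_2!/(4N+2)!\). Therefore
\[
 \mathbb E_\pi\,\Pa_{G_\pi}(\one)=\binom{4N+2}{2}\int F^N\,d\mu,
\]
and the bound in Lemma~\ref{lem:ports} proves \eqref{eq:meanP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
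Choose \(\pi\) for which the ordinary count is at most its mean. Then
choose \(\mathbf t\) for which the lifted count is at least its mean.
Since \(1752/1728=73/72\), Proposition~\ref{prop:completion} yields
\[
 \Za_{\widetilde G_{\pi,\mathbf t}}(\one)\ge
 \binom{4N+2}{2}^{-1}\Bigl(\frac{73}{72}\Bigr)^N\Pa_{G_\pi}(\one).
\]
The right side is positive by Lemma~\ref{lem:counting}(ii). Regard
\(G_\pi\) as a subgraph of \(K_{n,n}\), give the absent edges identity
transports, and let \(\gamma\) be the biadjacency matrix of \(G_\pi\).
This profile is perfect, so the two counts are the coefficients of
\(\theta^\gamma\) in \(\perm(\lift)\) and \(\perm(\theta)^3\).

For \(N=1200\), the inequality \(\log(73/72)>1/73\) gives
\[
 \Bigl(\frac{73}{72}\Bigr)^{1200}>e^{16.4}>1.3\cdot10^7
 >11\,527\,201=\binom{4802}{2}.
\]
Thus \eqref{eq:V} fails at order \(12000\). For a larger order, add new
rows and columns with \(\gamma_{ii}=3\) and all other new entries of
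\(\gamma\) equal to zero. Neither coefficient changes.
\end{proof}

\section{Kernel elimination on treewidth two}\label{sec:width}

In both arguments of this section every vertex of an auxiliary network
remembers its side, \(L\) or \(R\). Elimination creates edges within a
side. We call an edge \emph{crossing} if its ends lie on different sides,
and \emph{level} otherwise. In particular, loops are level.

\subsection{Perfect profiles}
Fix \(M\). A \emph{saturated network} is a simple graph, with sides
assigned to its vertices, carrying the following data.
\begin{itemize}
\item Each half-edge has a rank in \(\{1,\ldots,M-1\}\). The ranks at each
vertex sum to \(M\). The two ranks of a crossing edge are equal, and those
of a level edge sum to \(M\).
\item An edge \(e\) with ranks \(p,q\) has a constant \(c_e\ge0\) and a
nonnegative matrix \(K_e(A,B)\), indexed by \(p\)-subsets and
\(q\)-subsets of \([M]\). Every row sum and every column sum of \(K_e\) is
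at most \(c_e\).
\end{itemize}
The \emph{ordinary kernel} \(\overline K_e(A,B)\) equals \(c_e\) if \(e\)
is crossing and \(B=A\), or if \(e\) is level and \(B=A^c\). Its other
entries are zero. A state assigns to every half-edge a set of its rank,
so that the sets at each vertex partition \([M]\). Let \(\mathcal Z\) and
\(\mathcal P\) be the sums, over all states, of \(\prod_eK_e\) and
\(\prod_e\overline K_e\).

\begin{proposition}[Saturated comparison]\label{prop:saturated}
A saturated network of treewidth at most two satisfies
\(\mathcal Z\le\mathcal P\).
\end{proposition}
\begin{proof}
We use induction on the number of vertices; the empty network has both
values one. The rank conditions force every degree to be at least two.
So there is a vertex \(v\) of degree exactly two, with neighbors \(u\) and
\(w\). Replace the path \(uvw\) by an edge with
\[
 K(A,B)=\sum_C K_{uv}(A,C)\,K_{vw}(C^c,B),\qquad c=c_{uv}c_{vw}.
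\]
Its row and column sums are at most \(c\). The same formula applied to the
ordinary kernels is supported, with value \(c\), on \(B=A\) if exactly one
of the two old edges is level, and on \(B=A^c\) otherwise. The first case
occurs exactly when \(u\) and \(w\) lie on different sides. Thus the new
edge has the required ranks and ordinary kernel, and both network values
are unchanged.

If \(u\) and \(w\) were not adjacent, apply induction. Otherwise they are
now joined by two edges of the same type. Let these have kernels
\(K_1,K_2\), constants \(c_1,c_2\), and ranks \(p_1,p_2\) at \(u\).

Suppose that \(p_1+p_2=M\). For either type the two ranks at \(w\) also
sum to \(M\), so \(\{u,w\}\) is a component. Entries of \(K_2\) are at
most \(c_2\), and hence this component contributes
\[
 \sum_{A,B}K_1(A,B)\,K_2(A^c,B^c)\le\binom M{p_1}c_1c_2.
\]
For the ordinary kernels equality holds. Remove the component and apply
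induction.

Suppose instead that \(p=p_1+p_2<M\). Two level edges would have total
rank \(2M-p>M\) at \(w\), so both edges are crossing. Merge them into one
crossing edge of rank \(p\), with
\[
 K(A,B)=\sum_{A=A_1\sqcup A_2}\ \sum_{B=B_1\sqcup B_2}
 K_1(A_1,B_1)\,K_2(A_2,B_2),\qquad c=\binom p{p_1}c_1c_2,
\]
where \(|A_i|=|B_i|=p_i\). Dropping the disjointness of \(B_1\) and
\(B_2\) shows that every row sum is at most \(c\). Columns are treated in
the same way. The ordinary kernels merge to \(c\) times the identity
matrix. Both values are again unchanged, and induction applies.

In every case the new underlying graph is a minor of the old one, so its
treewidth is at most two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Delete the edges with \(\gamma_e=0\). An edge with \(\gamma_e=M\) is then
a component that contributes one to both counts; remove it together with
its ends. Make each remaining edge a crossing edge of rank \(\gamma_e\),
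with \(c_e=1\) and with \(K_e\) the permutation matrix of
\(A\mapsto\alpha_eA\). By Lemma~\ref{lem:counting}, the values of this
saturated network are \(\Za_{\widetilde G}(\gamma)\) and
\(\Pa_G(\gamma)\). Apply Proposition~\ref{prop:saturated}.
\end{proof}

\subsection{A cone of circulant kernels}
When the profile is not perfect, ordinary kernels have several nonzero
entries in each row, and bounds on row sums no longer suffice. For cyclic
triple lifts we replace them by an explicit cone.

For \(s\in\ZZ_3\), let \(\delta_s\) be the indicator function of \(s\),
and put
\[
 r_s=\one-\delta_s,\qquad w_s=\one+2\delta_s.
\]
We use two lists of \emph{generating pairs}, in which \(s\) is arbitrary:
\begin{equation}\label{eq:generators}
 \begin{array}{ll}
 \text{crossing:}&(\delta_s,\delta_0),\quad(\one,\one);\\[2pt]
 \text{level:}&(r_s,r_0),\quad(\one,\one),\quad(w_s,2\cdot\one).
 \end{array}
\end{equation}
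A pair \((f,\bar f)\) of functions on \(\ZZ_3\) is \emph{admissible} of a
given type if there are generating pairs \((f_i,\bar f_i)\) of that type
and numbers \(c_i\ge0\) with
\[
 0\le f\le\sum_ic_if_i,\qquad \bar f=\sum_ic_i\bar f_i.
\]
Thus the lifted function may be rounded up, but the ordinary function is
exact.

Write \(f*f'\) for convolution on \(\ZZ_3\), and define
\begin{equation}\label{eq:circ}
 (f\circ f')(d)=2f(d)f'(d)+f(d+1)f'(d-1)+f(d-1)f'(d+1).
\end{equation}
Both operations act on pairs componentwise.

\begin{lemma}[Closure]\label{lem:closure}
Admissible pairs have the following properties.
\begin{enumerate}
\item Each type is preserved by the reversal \(d\mapsto-d\).
\item Every admissible pair satisfies \(\sum_df(d)\le\sum_d\bar f(d)\).
A crossing pair satisfies \(f(0)\le\bar f(0)\), and a level pair satisfies
\(f(1)+f(2)\le\bar f(1)+\bar f(2)\).
\item The convolution of two admissible pairs is admissible. It is
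crossing if their types agree, and level otherwise.
\item The \(\circ\)-product of two pairs of one type is admissible of
that type.
\end{enumerate}
\end{lemma}
\begin{proof}
Both products are commutative and bilinear, and they are monotone on
nonnegative functions. It is therefore enough to check all four
statements on generating pairs. For (i) and (ii) this is immediate from
\eqref{eq:generators}.

For (iii), convolution with \((\delta_s,\delta_0)\) permutes the generating
pairs of each type. Convolving \((f,\bar f)\) with \((\one,\one)\) gives
the constant functions \(\sum f\) and \(\sum\bar f\); by (ii) this pair is
admissible of both types. The remaining cases are
\[
\begin{array}{l@{\qquad}l}
 \text{lifted}&\text{ordinary}\\ \hline
 r_s*r_t=\one+\delta_{s+t}&\one+\delta_0\\
 r_s*w_t=4\cdot\one-2\delta_{s+t}\le4\cdot\one&4\cdot\one\\
 w_s*w_t=7\cdot\one+4\delta_{s+t}\le12\cdot\one&12\cdot\one
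\end{array}
\]
and each row is a crossing pair.

For (iv), let \(s,t,u\) denote the three distinct elements of \(\ZZ_3\).
Formula \eqref{eq:circ} gives
\[
 \delta_s\circ\delta_s=2\delta_s,\quad
 \delta_s\circ\delta_t=\delta_u\le2\delta_u,\quad
 \delta_s\circ\one=\delta_s+\one,\quad
 \one\circ\one=4\cdot\one.
\]
These identities settle the crossing case and the product of
\((\one,\one)\) with itself. Expanding by bilinearity gives the other
level products:
\[
\begin{array}{l@{\qquad}l}
 \text{lifted}&\text{ordinary}\\ \hline
 r_s\circ r_s=2\cdot\one&2\cdot\one\\
 r_s\circ r_t=w_u&2\cdot\one\\
 r_s\circ\one=r_s+2\cdot\one&r_0+2\cdot\one\\
 r_s\circ w_s=5\cdot\one-3\delta_s\le2r_s+4\cdot\one&2r_0+4\cdot\one\\
 r_s\circ w_t=r_t+r_u+2w_t&2r_0+4\cdot\one\\
 w_s\circ\one=6\cdot\one+2\delta_s\le8\cdot\one&8\cdot\one\\
 w_s\circ w_s=8\cdot\one+12\delta_s\le6w_s+4\cdot\one&16\cdot\one\\
 w_s\circ w_t=10\cdot\one+2\delta_u\le16\cdot\one&16\cdot\one
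\end{array}
\]
In each row, the last lifted expression and the ordinary expression are
the two components of one nonnegative combination of level generators.
\end{proof}

A \emph{circulant network} is a multigraph of maximum degree at most
three, with loops allowed and sides assigned to the vertices. Each edge
is oriented and carries an admissible pair \((f_e,\bar f_e)\) of its own
type. A state colors the half-edges by \(\ZZ_3\), with distinct colors at
each vertex. Let \(d_e\) be the color at the head of \(e\) minus the color
at its tail, and define
\[
 \mathcal Z=\sum_{\text{states}}\prod_ef_e(d_e),\qquad
 \mathcal P=\sum_{\text{states}}\prod_e\bar f_e(d_e).
\]
By Lemma~\ref{lem:closure}(i), we may reorient edges at will.

\begin{proposition}[Circulant comparison]\label{prop:circulant}
A circulant network of treewidth at most two satisfies
\(\mathcal Z\le\mathcal P\).
\end{proposition}
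\begin{proof}
We use induction on the number of edges and discard isolated vertices,
which contribute one. Apply the first available reduction below. Each of
them replaces the underlying simple graph by a minor. We describe the
effect on \(\mathcal Z\); the effect on \(\mathcal P\) is obtained by
putting a bar on every function.

\emph{A loop.} Let the loop carry \(f\). If its vertex has a third
half-edge, then for each color on that half-edge the loop contributes
\(f(1)+f(2)\). If not, it contributes \(3(f(1)+f(2))\). Delete the loop
and compare these factors by Lemma~\ref{lem:closure}(ii).

\emph{A vertex of degree one.} Let its edge carry \(f\) and lead to \(u\).
Summing over the color at the leaf gives \(\sum_df(d)\). The other
half-edge can then be colored in \(4-\deg u\) ways, whatever the other
colors at \(u\) are. Delete the edge and use Lemma~\ref{lem:closure}(ii).

\emph{A vertex \(v\) of degree two.} Orient its edges as \(u\to v\to w\),
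where \(u=w\) is allowed, and let them carry \(f,f'\). The two colors at
\(v\) must differ, so the path is equivalent to one edge carrying
\(f*r_0*f'\). Since \((r_0,r_0)\) is level, Lemma~\ref{lem:closure}(iii)
makes the new pair level if the two old edges have the same type, and
crossing otherwise. This is the type of the edge \(uw\).

\emph{Two parallel edges.} If none of the above applies, the network is
cubic and has no loop. Some vertex has at most two distinct neighbors, so
there are parallel edges \(u\to v\), carrying functions \(f,f'\) of the
same type. Let \(i,j\) be the colors on the third half-edges at \(u,v\).
The parallel edges have colors \(i\pm\epsilon\) at \(u\) and
\(j\pm\epsilon'\) at \(v\), where \(\epsilon,\epsilon'\in\{1,-1\}\). Their
total weight is
\[
 \sum_{\epsilon,\epsilon'}
 f(j-i+\epsilon'-\epsilon)\,f'(j-i-\epsilon'+\epsilon)=(f\circ f')(j-i).
\]

If the third half-edges belong to a single edge, orient it as \(v\to u\)
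and let it carry \(q\). Then \(\{u,v\}\) is a component of value
\(3\bigl((f\circ f')*q\bigr)(0)\). The convolution is crossing by
Lemma~\ref{lem:closure}(iii)--(iv), so part (ii) bounds this value by its
ordinary counterpart. Remove the component.

Otherwise let the third edges be \(u'\to u\) and \(v\to v'\), carrying
\(q,q'\). Replace all four edges by one edge \(u'\to v'\) carrying
\(q*(f\circ f')*q'\). The new pair is level exactly when an odd number of
its three factors are level. This happens exactly when the walk
\(u',u,v,v'\) changes side an even number of times, so the pair has the
type required for \(u'v'\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
We may assume that the profile is feasible. By
Lemma~\ref{lem:counting}(i), it suffices to consider the profile \(\one\)
on a bipartite multigraph of maximum degree at most three and treewidth at
most two. Orient each edge from \(L\) to \(R\) and give it the crossing
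pair \((\delta_{s_e},\delta_0)\). The network values are the two counts,
and Proposition~\ref{prop:circulant} compares them.
\end{proof}

\begin{remark}[Where the elimination stops]
Convolving an admissible pair with its reversal and evaluating at zero
gives \(\sum_df(d)^2\le\sum_d\bar f(d)^2\). The pair \((k_1,k_0)\) of
Lemma~\ref{lem:kernel} violates this inequality, because \(584>576\). So
the subdivided \(K_4\) already lies outside the cone.
\end{remark}

\section{Two sheets and one twisted edge}\label{sec:two}

The following lemma and its proof are due to Csikv\'ari
\cite[Lemma~4.2]{Csikvari}. We state it with a separate variable for each
edge.

\begin{lemma}[Two sheets]\label{lem:two}
Every \(2\)-lift of a bipartite graph \(G\) satisfies
\(m_{\widetilde G}\coefle m_G^2\).
\end{lemma}
\begin{proof}
The components of the active graph of a feasible profile are single edges
with \(\gamma_e=2\), and paths and even cycles with \(\gamma_e=1\). A
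component of the first kind contributes one to both counts. On a path or
cycle, the sheet chosen for one edge determines all the others, so the
lifted count is at most two. The ordinary count is exactly two, because
the cycles are even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Let the transports lie in a \(2\)-group \(\Gamma\le S_M\), and use
induction on \(M\). The lift is a disjoint union of lifts indexed by the
orbits of \(\Gamma\). Coefficientwise inequalities between polynomials
with nonnegative coefficients may be multiplied, so we may assume that
\(\Gamma\) is transitive and \(M>1\).

A proper subgroup of a \(2\)-group has index two in some larger subgroup.
Applied to a point stabilizer, this gives a \(\Gamma\)-invariant partition
of \([M]\) into pairs. The action on the pairs defines an \((M/2)\)-lift
\(G'\) of \(G\), with transports in a \(2\)-group, and \(\widetilde G\) is
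a \(2\)-lift of \(G'\). Apply Lemma~\ref{lem:two} to \(G'\), and then
identify the variables lying over each edge of \(G\). With the induction
hypothesis this gives
\(m_{\widetilde G}\coefle m_{G'}^2\coefle m_G^M\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let \(e=uv\) have transport \(\sigma\), let all other transports be the
identity, and put \(J=G-e\). Define
\[
 T=\begin{pmatrix}m_J&m_{J-v}\\
 \theta_e\,m_{J-u}&\theta_e\,m_{J-u-v}\end{pmatrix},\qquad
 \tau_\ell=\tr T^\ell,
\]
with rows and columns indexed by \(0,1\). Let \(\epsilon_i\in\{0,1\}\)
record whether a matching uses the lift of \(e\) at \((u,i)\). Sheet \(i\)
then contributes the entry of \(T\) in position
\((\epsilon_i,\epsilon_{\sigma^{-1}(i)})\). Summing over \(\epsilon\)
shows that \(m_{\widetilde G}\) is the product of the \(\tau_\ell\) over
the cycle lengths \(\ell\) of \(\sigma\). Also \(\tau_1=m_G\).

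Lemma~\ref{lem:two}, applied to the \(2\)-lift twisted only at \(e\),
shows that \(2\det T=\tau_1^2-\tau_2\) has nonnegative coefficients. Every
\(\tau_\ell\) has nonnegative coefficients as well. For \(\ell\ge2\), the
Cayley--Hamilton theorem therefore gives
\[
 \tau_\ell=\tau_1\tau_{\ell-1}-(\det T)\,\tau_{\ell-2}
 \ \coefle\ \tau_1\tau_{\ell-1}.
\]
Hence \(\tau_\ell\coefle m_G^\ell\). Multiplying over the cycles of
\(\sigma\) completes the proof.
\end{proof}

\section{Questions left by the counterexample}\label{sec:questions}

The main remaining problem is the numerical inequality
\eqref{eq:numerical}. Theorem~\ref{thm:A} shows that it cannot be proved
in general by comparing monomials one at a time. Any proof must offset
the excess at some profiles by deficits at others. Through the reduction
to perfect matchings used in \cite{CI}, such a proof would also establish
the conjecture of Csikv\'ari and Imolay on Eulerian orientations.

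Our counterexamples have exactly three sheets. Does \eqref{eq:V} fail for
every \(M\ge3\)? Adding untwisted sheets does not settle this, since a
coefficient of the enlarged lift is a sum over many three-sheet profiles.
By Theorem~\ref{thm:C}(iii), the transports in any counterexample must
generate a group containing a nonidentity element of odd order.

The order \(12000\) comes from an averaging argument, and we have not
tried to minimize it. It would be interesting to find a small explicit
matrix violating \eqref{eq:V}. Finally, does \eqref{eq:W} hold on
treewidth two for all lifts and all profiles? Theorems~\ref{thm:B}(ii)
and~\ref{thm:C}(i) answer this for cyclic triple lifts and for perfect
profiles, using two different classes of kernels.

\end{document}
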